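\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\VCSP}{\textsf{VCSP}}
\newcommand{\Exit}{\textsf{Exit}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\maj}{maj}

\title{When can a pairwise fitness landscape hide its peak?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fitness landscape is \emph{semismooth} if each of its subcubes has a single peak.
Kaznatcheev and Vazquez Alferez identified the semismooth landscapes with only pairwise interactions as the \emph{directed} binary Boolean valued constraint satisfaction problems (\VCSP s).
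They showed that the peak is easy to find when the variables can be settled one after another.
Without such an order, the available bounds were those for arbitrary acyclic unique sink orientations, namely $\exp(O(\sqrt n))$ for randomized algorithms and $\exp(O(n))$ for deterministic ones.
We give a deterministic algorithm that needs no order on the variables and no restriction on the constraint graph or on the unary weights.
It runs in quasi-polynomial time whenever the magnitudes of the binary weights do not crowd a very long range of scales.
This includes instances with any number of separated priority levels of polynomial spread, and instances with polylogarithmically many disjoint constraints per order of magnitude.
The algorithm also allows ties: it finds a global peak provided that the ties \emph{can} be broken to give a semismooth landscape, without being told how.
For black-box landscapes this task needs exponentially many queries, and for pairwise landscapes without the promise it is \textsf{NP}-hard.
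The main step shows that a pairwise landscape cannot hide the exit from a plateau unless it also contains a fitness valley.
We leave open whether the condition on the magnitudes can be removed.
\end{abstract}

\section{Introduction}

If a fitness landscape has only one peak, then any search that keeps climbing will reach it.
How long this takes is a separate question.
The two questions are furthest apart on landscapes that have one peak on every subcube of $\{0,1\}^n$.
These have been studied as completely unimodal functions~\cite{HSLW}, as acyclic unique sink orientations~\cite{SW}, and as semismooth fitness landscapes~\cite{Kaz19}.
From every assignment there is an ascent of at most $n$ steps to the peak, but nobody knows how to find such an ascent quickly.

When the landscape is a black box, the best published deterministic algorithm makes $O(1.61^n)$ queries~\cite{SW}.
G\"artner~\cite{Gar} showed that \textsf{RandomFacet} makes at most $\exp(2\sqrt n)$ queries in expectation, and Hansen and Zwick~\cite{HZ} recently reduced this to $\exp(\sqrt{(2+o(1))n})$.
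In the other direction, Balig\'acs, Disser and Mosis~\cite{BDM} proved that every algorithm that sees only the directions of edges needs $n^{\Omega(\log n)}$ queries.

Most landscapes that we meet come with a short description.
The standard one is a binary Boolean \VCSP, that is, a quadratic polynomial with integer weights:
\begin{equation}\label{eq:f}
f(x)=\sum_i c_ix_i+\sum_{i<j}c_{ij}x_ix_j .
\end{equation}
Much of what is known about these \emph{pairwise} landscapes concerns their constraint graphs.
Ascents are short on trees~\cite{KCJ}, and greedy and random ascents are short when the vertex cover number is small~\cite{Kaz26}.
At pathwidth three, all ascents from some assignment can already be exponentially long~\cite{KV}.

Kaznatcheev and Vazquez Alferez~\cite{KVA} brought these two lines of work together.
They characterized the pairwise semismooth landscapes as the directed \VCSP s.
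They also proved that many local search algorithms are efficient on \emph{conditionally-smooth} landscapes, in which each variable prefers its optimal value as soon as the variables before it have theirs.
Such an order is a strong requirement.
It can already fail for a directed \VCSP\ on four variables (Example~\ref{ex:four}), and they did not expect local search to be efficient on directed \VCSP s in general.

This leaves the question that we study here: \emph{does it help that a semismooth landscape is pairwise, when its variables cannot be put in order?}
We show that it helps a great deal.
The only further assumption that we make concerns the magnitudes $|c_{ij}|$, and it can be tested in polynomial time.\footnote{Being directed is \textsf{coNP}-complete to recognize~\cite{KVA}. Our algorithm uses it only as a promise.}

\section{Summary of Results}

We work with a class that is larger than the directed \VCSP s.
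We call a landscape \emph{weakly semismooth} if its ties can be broken so that it becomes semismooth (Definition~\ref{def:weak}).
Such a landscape has no valleys, but it may have exponentially large plateaus with a single exit.

Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that finds a global peak of any weakly semismooth binary Boolean \VCSP.
Up to a factor polynomial in the size of the input, its running time is as follows (Corollary~\ref{cor:cases}).
\begin{itemize}
\item It is $n^{O(\log(nR))}$ if the magnitudes of the binary weights fall into any number of tiers, each of spread at most $R$, with a factor of $60n^3$ between consecutive tiers. This covers all instances with $|c_{ij}|\le R$, and lexicographic combinations of such instances.
\item It is $n^{O(d+\log n)}$ if at most $d$ pairwise disjoint constraints have magnitudes within a factor of two of each other.
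\item It is $2^{O(\sqrt m\log n+\log^2n)}$ for every instance with $m$ binary constraints.
\end{itemize}
The unary weights are arbitrary throughout.
On constraint graphs of degree $O(\log n)$, the first two bounds become polynomial when $R$ is polynomial and $d$ is constant.
We do not obtain a quasi-polynomial bound for every directed \VCSP.
The instances that we miss have many disjoint constraints at every scale over a more than quasi-polynomial range of magnitudes.

Tiers do not make the problem easy by themselves.
A single tier already contains unweighted \textsf{MaxCut}.
Nor is it enough to climb in one tier at a time.
The top tier alone has plateaus, and an ascent crosses them only by following the lower tiers.
Each gain in the top tier can undo all the work below it, so the obvious bounds for the individual tiers multiply.
We therefore have to cross a plateau without any help from the lower tiers.

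In Section~\ref{sec:plateau} we describe plateaus by 2-CNF formulas.
An exit is then a solution of the formula that also satisfies one linear inequality.
Finding such a solution is as hard as \textsf{IndependentSet} in general.
The heart of the paper is Lemma~\ref{lem:halving} in Section~\ref{sec:exit}.
It says that, in a weakly semismooth landscape, either we make progress at once or we find a variable with a value that halves the slack in the inequality.
Its proof uses assignments that lie far below the plateau, where the landscape must still be free of valleys.
Section~\ref{sec:peak} combines the resulting search with scaling.

Several of our tools are standard.
The paths of Lemma~\ref{lem:paths} belong to the theory of lopsided or ample sets~\cite{Law}, which Chalopin et al.~\cite{CCMW} related to acyclic unique sink orientations.
Our proof of that lemma is a form of the inherited orientations of Szab\'o and Welzl~\cite{SW}.
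Our plateaus are domains of event structures~\cite{NPW}, and hence median graphs~\cite{BC}.
Quasi-polynomial recursions in which only one branch shrinks substantially are familiar from Fredman and Khachiyan~\cite{FK}, and scaling was used for approximate local search by Orlin, Punnen and Schulz~\cite{OPS}.

\section{From semismooth to weakly semismooth fitness landscapes}

A \emph{landscape} is a real function $f$ on $\{0,1\}^n$.
We write $y\oplus j$ for the assignment $y$ with variable $j$ flipped, and call $\{y,y\oplus j\}$ a \emph{$j$-edge}.
The \emph{gain} of the flip is $\partial_jf(y)=f(y\oplus j)-f(y)$.
A \emph{local peak} of a subcube is an assignment with no fitter neighbour in that subcube.
A \emph{global peak} is an assignment of maximum fitness $f^*$.
A landscape is \emph{semismooth} if every subcube has exactly one local peak.

\begin{proposition}[Hammer et al.~\cite{HSLW}; see also~\cite{Kaz19}]\label{prop:squares}
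A landscape without ties between adjacent assignments is semismooth if and only if no two-dimensional subcube has two local peaks.
\end{proposition}

For a \VCSP\ without such ties, this is the condition of being directed~\cite{KVA}.

\begin{example}\label{ex:four}
Let
\[
f(x)=2(x_1x_2+x_2x_3+x_3x_4-x_1x_3-x_1x_4-x_2x_4)-x_1-3x_2-3x_3-x_4 .
\]
All gains are odd.
The four variables prefer the value $1$ exactly in the backgrounds ${*}100$, $1{*}10$, $01{*}1$ and $001{*}$, respectively.
Any two of these patterns disagree in a position that both specify.
So in every two-dimensional subcube one of the two variables has a constant preference, and $f$ is semismooth.
On the whole cube no variable has a constant preference, so $f$ is not conditionally-smooth.
\end{example}

\begin{definition}\label{def:weak}
A landscape $f$ is \emph{weakly semismooth} if there is an injective semismooth landscape $\tilde f$ such that $f(x)<f(y)$ implies $\tilde f(x)<\tilde f(y)$.
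\end{definition}

The landscape $\tilde f$ need not be pairwise, and it is never given to the algorithm.
Semismooth landscapes are weakly semismooth, and so are the restrictions of weakly semismooth landscapes to subcubes.
Following an ascent of $\tilde f$ shows that every assignment is joined to a global peak by a path along which $f$ never decreases.

\begin{example}
The \textsf{Needle} landscape has fitness $1$ at one hidden assignment and $0$ elsewhere.
Breaking ties by distance to the needle shows that it is weakly semismooth.
Thus black-box algorithms need $\Omega(2^n)$ queries on this class.
A pairwise analogue is $x_0(2x_1+\dots+2x_n-2n+1)$.
Its facet $x_0=0$ is flat, and can be left without loss only when all other variables are $1$.
A local search that accepts neutral flips at random needs exponential time to find this exit.
\end{example}

We use weak semismoothness through the non-decreasing paths above and the next two lemmas.
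For a variable $j$, write
\[
f^{(j)}(y)=\min\{f(y),f(y\oplus j)\}=f(y)+\min\{0,\partial_jf(y)\}.
\]

\begin{lemma}[No valleys]\label{lem:paths}
Let $f$ be weakly semismooth.
Let $h$ be either $f$, or $f^{(j)}$ restricted to a facet that fixes $j$.
Any two assignments $a,b$ in the domain of $h$ are joined by a shortest path on which $h\ge\min\{h(a),h(b)\}$.
Such a path can be found with $O(n^2)$ evaluations of $f$.
\end{lemma}

\begin{proof}
Define $\tilde h$ from $\tilde f$ in the way that $h$ is defined from $f$.
Then $\tilde h$ is injective.
We have $f=\varphi\circ\tilde f$ for a non-decreasing function $\varphi$, and hence $h=\varphi\circ\tilde h$.

We claim that $\tilde h$ is semismooth.
Only the case $\tilde h=\tilde f^{(j)}$ needs an argument.
A square has two local maxima exactly when it has two local minima, so by Proposition~\ref{prop:squares} negation preserves semismoothness.
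Let $y$ be a local peak of $-\tilde h$ in a subcube $G$.
The end of $\{y,y\oplus j\}$ with the larger value of $-\tilde f$ is then a local peak of $-\tilde f$ in the subcube obtained from $G$ by freeing $j$.
So $y$ is unique.
Thus $-\tilde h$ is semismooth, and so is $\tilde h$.

If $a\ne b$, then the one with the smaller value of $\tilde h$ is not the peak of the subcube that they span.
It therefore has a neighbour that is higher in $\tilde h$ and closer to the other.
Induction on the distance gives the path.
To find one, start at $a$ and repeatedly take any step towards $b$ that keeps $h$ at least $\min\{h(a),h(b)\}$.
Such a step exists by the first part of the lemma, applied to the current assignment and $b$.
\end{proof}

From now on $f$ is weakly semismooth and of the form~\eqref{eq:f}, up to an additive constant.
We put $c_{ji}=c_{ij}$.

\begin{lemma}\label{lem:square}
Suppose that we are given two $j$-edges that differ in a variable $i\neq j$, and that all four ends have fitness at least $\tau$.
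Then in polynomial time we can find an assignment of fitness at least $\tau+|c_{ij}|/2$.
\end{lemma}

\begin{proof}
Join the two edges by the path of Lemma~\ref{lem:paths} for $f^{(j)}$.
The step that flips $i$ gives a square in the directions $i$ and $j$ whose four corners have fitness at least $\tau$.
The sums of $f$ over its two diagonals differ by $|c_{ij}|$.
So the larger sum is at least $2\tau+|c_{ij}|$.
\end{proof}

\section{Representing plateaus by 2-CNF formulas}\label{sec:plateau}

Let $n\ge2$ be an upper bound on the number of variables.
In this section and the next we fix a scale $\lambda>0$, put
\[
\Theta=60n^3\lambda ,
\]
and assume that every binary constraint is either \emph{light}, with $|c_{ij}|\le\lambda$, or \emph{heavy}, with $|c_{ij}|\ge\Theta$.
Two variables joined by a heavy constraint are \emph{heavy neighbours}.
We also fix a current assignment $x$.
An \emph{improvement} is an assignment of fitness at least $f(x)+\lambda$.
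Exchanging the two values of a variable does not change any $|c_{ij}|$, so we assume that $x$ is the all-zero assignment.

We estimate gains optimistically from the heavy constraints alone:
\[
\ell_j(y)=(1-2y_j)\Big(c_j+\sum_{i:\ |c_{ij}|\ge\Theta}c_{ij}y_i\Big)+n\lambda .
\]
This depends only on $y_j$ and the heavy neighbours of $j$, and it satisfies
\begin{equation}\label{eq:estimate}
\ell_j(y)-2n\lambda\ \le\ \partial_jf(y)\ \le\ \ell_j(y).
\end{equation}

\begin{definition}\label{def:plateau}
Let $T$ be a sequence of distinct variables, with a \emph{witness} assignment $q^j$ for each $j\in T$.
Let $P(T)$ be the set of assignments $y$ such that
\begin{itemize}
\item $y_u=0$ for every $u\notin T$, and
\item if $j\in T$ and $y_j=1$, then $y$ agrees with $q^j$ on all heavy neighbours of $j$ that precede $j$ in $T$.
\end{itemize}
We call $P(T)$ a \emph{plateau} at $x$ if every $j\in T$ satisfies $q^j\in P(T_{<j})$ and $0\le\ell_j(q^j)\le5n^2\lambda$.
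Here $T_{<j}$ is the part of $T$ before $j$.
\end{definition}

The empty sequence gives the plateau $\{x\}$.
Every plateau is the solution set of an explicit 2-CNF formula, and it contains both $q^j$ and $q^j\oplus j$ for every $j\in T$.

\begin{lemma}\label{lem:plateau}
Let $P=P(T)$ be a plateau at $x$.
\begin{enumerate}
\item[(a)] Every $y\in P$ satisfies $f(x)-2n^2\lambda\le f(y)\le f(x)+5n^3\lambda$.
\item[(b)] If $y\in P$ agrees with $q^j$ on all heavy neighbours of some $j\in T$, then $y\oplus j\in P$.
\item[(c)] Two heavy neighbours take at most three of their four combinations of values on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go from $x$ to $y$ by flipping variables in the order of $T$.
Just before $j$ is flipped, the current assignment agrees with $q^j$ on the earlier heavy neighbours of $j$.
Both assignments are zero on $j$ and on its other heavy neighbours.
So $\ell_j$ has the value $\ell_j(q^j)$, and by~\eqref{eq:estimate} the gain lies between $-2n\lambda$ and $5n^2\lambda$.
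There are at most $n$ flips.

(b) The condition for $j$ holds at $y\oplus j$.
All later heavy neighbours of $j$ are zero in $q^j$, and hence in $y$.
So flipping $j$ violates no other condition.

(c) If one of the two is outside $T$, then it is constant on $P$.
Otherwise, setting the later one to $1$ determines the earlier one.
\end{proof}

We recall three standard properties of the solution set $K$ of a 2-CNF formula.
First, in polynomial time we can find an element of $K$ with prescribed values on given variables, or decide that there is none.
Second, $K$ is closed under the coordinatewise majority $\maj$ of three assignments.
Third, if $K$ is non-empty then it has the \emph{Helly property}: a set of prescribed values is met by some element of $K$ as soon as any one or two of them are.
The third property follows from the second by induction, on taking the majority of three elements that each meet all but a different one of the prescriptions.

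\section{Efficient search for the exit from a plateau}\label{sec:exit}

Fix a plateau $P=P(T)$ at $x$ and a variable $j$.
Let $K$ be the intersection of $P$ with a subcube that fixes $j$.
An \emph{exit} in $K$ is an assignment $y\in K$ with $\ell_j(y)\ge0$.
By~\eqref{eq:estimate}, every $y\in K$ at which $j$ can be flipped without loss is an exit.

Suppose that $K$ is non-empty.
With $y_j$ fixed, $\ell_j$ is affine.
Each heavy neighbour $i$ of $j$ has a \emph{favourable} value, which makes $\ell_j$ larger by the \emph{weight} $w_i=|c_{ij}|\ge\Theta$ than the other value does.
The \emph{candidates} are the heavy neighbours of $j$ that are not constant on $K$.
The \emph{slack} $Z(K)$ is the value of $\ell_j$ when all candidates are favourable and the other heavy neighbours take their values on $K$.
Clearly $\ell_j\le Z(K)$ on $K$.

For a candidate $i$, let $K_i$ be the part of $K$ where $i$ is favourable.
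Then $Z(K)-Z(K_i)$ is the total weight of the candidates that are unfavourable throughout $K_i$.
Two candidates $i,k$ \emph{clash} if $K_i\cap K_k=\emptyset$.
A \emph{heaviest clash} is one that maximizes $\min\{w_i,w_k\}$.

The next lemma says that at least one side of a heaviest clash uses up more than half of the slack, unless we can make progress at once.
The idea is that otherwise there is a background, possibly far below the plateau, in which $j$ can be flipped on both sides of the clash but not between them.
That would be a valley of $f^{(j)}$.

\begin{lemma}[Halving]\label{lem:halving}
Let $\{i,k\}$ be a heaviest clash, and suppose that $Z(K_i)+Z(K_k)\ge Z(K)$.
Then in polynomial time we can find an exit in $K$ or an improvement.
\end{lemma}

\begin{proof}
Put $w=\min\{w_i,w_k\}$.
Let $B$ be the set of variables that are constant on $K_i$ and constant on $K_k$, with different values.
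Then $i,k\in B$ and $B\subseteq T$.
Let $C$ be the set of candidates that are constant on neither $K_i$ nor $K_k$.
A variable of $B$ and a variable of $C$ take all four combinations of values on $K$.
By Lemma~\ref{lem:plateau}(c), every constraint between $B$ and $C$ is therefore light.

\medskip\noindent\emph{Step 1: the two sides of the clash.}
Consider the candidates in $C$ of weight greater than $w$.
No two of them clash, by the choice of $\{i,k\}$.
None of them clashes with $i$ or with $k$, by the definition of $C$.
The Helly property gives $a\in K_i$ and $b\in K_k$ in which all of them are favourable.

Suppose that $a$ and $b$ differ in a variable $v\notin B$.
Then some $y\in K_i$ has $y_v=b_v$, or some $y\in K_k$ has $y_v=a_v$.
In the first case replace $a$ by $\maj(a,b,y)\in K_i$, and in the second replace $b$ by $\maj(a,b,y)\in K_k$.
This keeps every value on which $a$ and $b$ agreed, and makes them agree on $v$.
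After at most $n$ replacements, $a$ and $b$ differ exactly on $B$.

If $a$ or $b$ is an exit then we are done.
So assume that $\ell_j(a)<0$ and $\ell_j(b)<0$.

\medskip\noindent\emph{Step 2: choosing the background.}
Obtain $a^+$ and $b^+$ from $a$ and $b$ by making all of $C$ favourable.
These assignments need not lie in $P$.
Let $u$ be a candidate that is unfavourable in $a^+$, so that $u\notin C$.
If $u$ is constant on $K_i$, then it is unfavourable throughout $K_i$.
If not, then $u$ is constant on $K_k$ and $u\notin B$.
In that case $b_u=a_u$, and $u$ is unfavourable throughout $K_k$.
Hence
\[
Z(K)-\ell_j(a^+)\ \le\ \big(Z(K)-Z(K_i)\big)+\big(Z(K)-Z(K_k)\big)\ \le\ Z(K).
\]
So $\ell_j(a^+)\ge0$, and by symmetry $\ell_j(b^+)\ge0$.

Now return from $(a^+,b^+)$ to $(a,b)$ by resetting one variable of $C$ at a time in both assignments.
By Step 1, every variable that is reset has weight at most $w$.
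So the smaller of the two values of $\ell_j$ falls from a non-negative number to a negative one in steps of at most $w$.
Either its first negative value is at least $-\Theta/4$, or its last non-negative value is less than $w-\Theta/4$.
In both cases we obtain a pair $(a',b')$ on the way for which
\begin{equation}\label{eq:mu}
\mu=\min\{\ell_j(a'),\ell_j(b')\}\quad\text{satisfies}\quad-\Theta/4\le\mu\le w-\Theta/4 .
\end{equation}

\medskip\noindent\emph{Step 3: a path without a valley.}
Let $a'=p_0,p_1,\dots,p_r=b'$ be the path of Lemma~\ref{lem:paths} for $f^{(j)}$.
It flips exactly the variables of $B$.
Let $a=\bar p_0,\bar p_1,\dots,\bar p_r=b$ make the same flips starting from $a$, and put $\Gamma_s=f(p_s)-f(\bar p_s)$.
The two paths differ only on $C$.
So $\Gamma_s-\Gamma_t$ is a signed sum of weights of distinct constraints between $B$ and $C$, and $|\Gamma_s-\Gamma_t|\le n^2\lambda$ for all $s,t$.

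For $e\in\{0,r\}$, Lemma~\ref{lem:plateau}(a) and~\eqref{eq:estimate} give
\[
f^{(j)}(p_e)\ \ge\ f(x)-2n^2\lambda+\Gamma_e+\min\{0,\mu\}-2n\lambda .
\]
Every $f^{(j)}(p_s)$ is at least the smaller of these two bounds.
Subtracting $\Gamma_s$, we get
\begin{equation}\label{eq:key}
f(\bar p_s)+\min\{0,\partial_jf(p_s)\}\ \ge\ f(x)-5n^2\lambda+\min\{0,\mu\}\qquad\text{for all }s.
\end{equation}

\medskip\noindent\emph{Step 4: the path $\bar p$ leaves the plateau.}
Suppose that it stays in $P$.
It is a shortest path between two elements of $K$, so it then stays in $K$.
The assignment $\bar p_1$ differs from $a$ in a variable of $B$, so it is not in $K_i$.
Hence the first step flips $i$.
Similarly, the last step flips $k$.
Thus $\ell_j(p_1)=\ell_j(a')-w_i$ and $\ell_j(p_{r-1})=\ell_j(b')-w_k$, and some $s$ has $\partial_jf(p_s)\le\ell_j(p_s)\le\mu-w$.
For this $s$, Lemma~\ref{lem:plateau}(a) and~\eqref{eq:key} give
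\[
w-\max\{0,\mu\}\ \le\ 5n^3\lambda+5n^2\lambda\ \le\ 10n^3\lambda .
\]
But~\eqref{eq:mu} and $w\ge\Theta$ show that the left side is at least $\Theta/4=15n^3\lambda$, a contradiction.

\medskip\noindent\emph{Step 5: the improvement.}
Take $s$ with $\bar p_s\in P$ and $\bar p_{s+1}=\bar p_s\oplus u\notin P$.
Since $u\in B\subseteq T$, Lemma~\ref{lem:plateau}(b) shows that $\bar p_s$ differs from $q^u$ on a heavy neighbour of $u$.
By~\eqref{eq:mu}, \eqref{eq:key} and Lemma~\ref{lem:plateau}(a), all ends of the $u$-edges $\{\bar p_s,\bar p_{s+1}\}$ and $\{q^u,q^u\oplus u\}$ have fitness at least $f(x)-5n^2\lambda-\Theta/4$.
Lemma~\ref{lem:square} now finds an assignment of fitness at least
\[
f(x)-5n^2\lambda+\Theta/4\ \ge\ f(x)+\lambda .\qedhere
\]
\end{proof}

The halving lemma leads to the branching search in Algorithm~\ref{alg:exit}.

\begin{algorithm}[htb]
\caption{$\Exit(K)$}\label{alg:exit}
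\begin{algorithmic}[1]
\State \textbf{if} $K=\emptyset$ or $Z(K)<0$ \textbf{then return} \textsc{None}
\State Take any $y\in K$; \textbf{if} $\ell_j(y)\ge0$ \textbf{then return} $y$ \label{line:any}
\State \textbf{if} no two candidates clash \textbf{then return} some $y\in K$ with all candidates favourable \label{line:helly}
\State Choose a heaviest clash $\{i,k\}$, named so that $Z(K_i)\le Z(K_k)$
\State \textbf{if} $Z(K_i)\ge Z(K)/2$ \textbf{then return} the exit or improvement from Lemma~\ref{lem:halving}
\State $y\gets\Exit(K_i)$; \textbf{if} $y\ne\textsc{None}$ \textbf{then return} $y$
\State \textbf{return} $\Exit(K\setminus K_i)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:exit}
$\Exit(K)$ returns an exit in $K$, returns an improvement, or correctly reports that $K$ has no exit.
Suppose that the candidates have total weight at most $2^D\Theta$ for an integer $D\ge0$, and that the constraint graph has maximum degree $\Delta$.
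Then there are at most $\min\{2^{\Delta+1},(n+1)^{D+2}\}$ calls, each taking polynomial time.
\end{proposition}

\begin{proof}
The assignment in line~\ref{line:helly} exists by the Helly property, and it has $\ell_j(y)=Z(K)\ge0$.
Correctness then follows by induction, since $K_i$ and $K\setminus K_i$ partition $K$ and each has fewer candidates.
This also bounds the depth of the recursion by $\min\{n,\Delta\}$.

If the first call passes line~\ref{line:any}, then its slack is less than $2^D\Theta$.
The slack never increases down the recursion, and it is more than halved in passing from $K$ to $K_i$.
So after $D$ steps of this kind it is less than $\Theta$.
Both subcalls of any call lose at least $\Theta$ of slack, because $k$ is unfavourable on $K_i$ and $i$ is unfavourable on $K\setminus K_i$.
The subcalls of a call with slack less than $\Theta$ therefore stop at once.
Hence every path in the recursion tree has at most $D+1$ steps from a set $K$ to a set $K_i$.
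A call is determined by its depth and the positions of these steps, so there are at most $(n+1)^{D+2}$ calls.
\end{proof}

We can now grow a plateau until it either yields an improvement or captures a global peak.
The subcubes $Q_j$ below serve only to keep very large weights out of the slack.
We construct them in the next section.

\begin{proposition}\label{prop:round}
Let $D\ge0$ be an integer.
Suppose that for every variable $j$ we are given a subcube $Q_j$, possibly empty, such that
\begin{itemize}
\item $Q_j$ contains every $j$-edge whose two ends have fitness at least $f(x)$, and
\item $Q_j$ fixes every variable $i$ with $|c_{ij}|>2^D\Theta/n$.
\end{itemize}
Then, in time $\min\{2^\Delta,(n+1)^D\}$ times a polynomial, we can find an improvement or a plateau at $x$ that contains a global peak.
\end{proposition}

\begin{proof}
Start with $T$ empty.
Given the plateau $P=P(T)$, run \Exit\ for each variable $j$ on the following sets:
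\begin{enumerate}
\item[(i)] if $j\notin T$, on $P\cap Q_j\cap\{y:y_j=0\}$;
\item[(ii)] if $j\in T$, on $P\cap Q_j\cap\{y:y_j=\beta,\ y_i\ne q^j_i\}$, for each $\beta\in\{0,1\}$ and each heavy neighbour $i$ of $j$.
\end{enumerate}
In each case the candidates have total weight at most $2^D\Theta$.
If some run returns an improvement, we stop.

Suppose that a run of type (i) returns an exit $y$.
If $\ell_j(y)>5n^2\lambda$, then
\[
f(y\oplus j)\ \ge\ f(x)-2n^2\lambda+5n^2\lambda-2n\lambda\ \ge\ f(x)+\lambda ,
\]
and we stop.
Otherwise we append $j$ to $T$ with witness $q^j=y$, and begin again with the larger plateau.
This happens at most $n$ times.

Suppose that a run of type (ii) returns an exit $y$.
The $j$-edges at $y$ and at $q^j$ differ in the heavy neighbour $i$, and all their ends have fitness at least $f(x)-4n^2\lambda$.
Lemma~\ref{lem:square} gives an assignment of fitness at least $f(x)-4n^2\lambda+\Theta/2\ge f(x)+\lambda$.

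Finally, suppose that every run returns \textsc{None}.
Take a path from $x$ to a global peak along which $f$ never decreases.
If it leaves $P$, let it first do so by flipping $j$ at $z\in P$.
Then $z\in Q_j$ and $\ell_j(z)\ge\partial_jf(z)\ge0$.
If $j\notin T$, then $z$ is an exit in the set of type (i).
If $j\in T$, then by Lemma~\ref{lem:plateau}(b) it is an exit in a set of type (ii).
Both are impossible, so the path ends in $P$.
\end{proof}

\section{From plateaus to the peak}\label{sec:peak}

So far every constraint has been light or heavy.
We now allow constraints in between, and enumerate the values of a few variables that cover them.

\begin{definition}
The \emph{window} at $\lambda>0$ is the graph of the binary constraints with $\lambda<|c_{ij}|<60n^3\lambda$.
For integers $\kappa\ge0$ and $W\ge1$, an instance is \emph{$(\kappa,W)$-thin} if every interval $[s,Ws]$ with $s>0$ contains a $\lambda$ whose window has no matching with more than $\kappa$ edges.
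\end{definition}

The window changes only at the values $\lambda=|c_{ij}|$ and $\lambda=|c_{ij}|/(60n^3)$.
So in polynomial time we can find the best $\lambda$ in a given interval, and we can test thinness.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $W$ and a weakly semismooth $(\kappa,W)$-thin binary Boolean \VCSP\ on $n\ge2$ variables, finds a global peak in time
\[
2^{O(\kappa)}\cdot\min\big\{2^\Delta,\ n^{O(\log(nW))}\big\}\cdot\poly(W,L).
\]
Here $L$ is the size of the instance in bits and $\Delta$ is the maximum degree of its constraint graph.
\end{theorem}

\begin{proof}
The algorithm maintains a number $E$ and a list of at most $4^\kappa$ solution sets of 2-CNF formulas.
The invariant is that their union $U$ contains a global peak, and that every $y\in U$ has $f(y)\ge f^*-E$.
Initially $U$ is the whole cube and $E$ is the sum of the magnitudes of all weights.
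Once $E<1$, every element of $U$ is a global peak, because the weights are integers.
While $E\ge1$, we run the following phase.

\medskip\noindent\emph{Choosing the scale.}
Choose $\lambda$ with
\[
\frac{E}{24n^3W}\ \le\ \lambda\ \le\ \frac{E}{24n^3}
\]
whose window has the smallest maximum matching.
Let $X$ be the set of ends of such a matching.
Then $|X|\le2\kappa$, and $X$ meets every constraint in the window.

\medskip\noindent\emph{Choosing the subcubes $Q_j$.}
Let $F$ be the set of variables that are constant on $U$.
For $j\notin F$, take two elements of $U$ that differ in $j$ and join them by the path of Lemma~\ref{lem:paths} for $f$.
This gives a $j$-edge whose ends have fitness at least $f^*-E$.
Let $Q_j$ be the subcube that agrees with this edge on all variables $i$ with $|c_{ij}|>2E$.
Every $j$-edge whose ends have fitness at least $f^*-E$ lies in $Q_j$, since otherwise Lemma~\ref{lem:square} would give an assignment of fitness greater than $f^*$.
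With $\Theta=60n^3\lambda$ and $D=\lceil\log_2(nW)\rceil$, we have $2E\le48n^3W\lambda\le2^D\Theta/n$.

\medskip\noindent\emph{Climbing.}
For each assignment $\sigma$ to $X$ that occurs in $U$, let $G_\sigma$ be the subcube that sets $X$ to $\sigma$ and $F$ to its values on $U$.
The restriction of $f$ to $G_\sigma$ is weakly semismooth, and each of its binary constraints is light or heavy.
Start from any $x\in U\cap G_\sigma$.
Apply Proposition~\ref{prop:round} to the restriction, with the subcubes $Q_j\cap G_\sigma$.
Whenever it returns an improvement, move $x$ there and repeat.
Its hypotheses hold throughout, because $f(x)\ge f^*-E$.
After at most $E/\lambda\le24n^3W$ improvements we reach an assignment $x_\sigma$ and a plateau $P_\sigma$ at $x_\sigma$ that contains a fittest assignment of $G_\sigma$.

\medskip\noindent\emph{Restoring the invariant.}
Put $M=\max_\sigma f(x_\sigma)$.
The new list consists of those $P_\sigma$ with $f(x_\sigma)\ge M-5n^3\lambda$.
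Since $U$ contains a global peak, so does some $G_{\sigma^*}$, and hence so does $P_{\sigma^*}$.
By Lemma~\ref{lem:plateau}(a),
\[
M\ \le\ f^*\ \le\ f(x_{\sigma^*})+5n^3\lambda\ \le\ M+5n^3\lambda .
\]
So $P_{\sigma^*}$ is on the new list.
Every assignment on the new list has fitness at least $M-7n^3\lambda\ge f^*-12n^3\lambda$.
We may therefore replace $E$ by $12n^3\lambda\le E/2$.

\medskip
There are $O(L)$ phases, and all numbers have bit length polynomial in $L$ and $\log W$.
Each phase applies Proposition~\ref{prop:round} at most $4^\kappa(24n^3W+1)$ times, with $D=\lceil\log_2(nW)\rceil$.
Its remaining work takes time $2^{O(\kappa)}\poly(W,L)$.
\end{proof}

\begin{corollary}\label{cor:cases}
A global peak of a weakly semismooth binary Boolean \VCSP\ can be found deterministically within the following time bounds, each multiplied by $\poly(L)$.
\begin{enumerate}
\item[(a)] $n^{O(\log(nR))}$, if the non-zero magnitudes $|c_{ij}|$ lie in intervals $[u_1,v_1],[u_2,v_2],\dots$ with $v_t\le Ru_t$ and $u_{t+1}\ge60n^3v_t$ for all $t$.
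\item[(b)] $n^{O(d+\log n)}$, if for every $s>0$ there are at most $d$ pairwise disjoint constraints with $s<|c_{ij}|\le2s$.
\item[(c)] $2^{O(\sqrt m\log n+\log^2n)}$, if there are $m\ge1$ binary constraints.
\end{enumerate}
If $\Delta=O(\log n)$, then the bounds in (a) and (b) improve to $\poly(R)$ and $n^{O(d)}$.
\end{corollary}

\begin{proof}
(a) A window is non-empty only if $\lambda$ lies in one of the open intervals $(u_t/(60n^3),v_t)$.
These intervals are disjoint, and the ends of each have ratio at most $60n^3R$.
So they do not cover any closed interval $[s,Ws]$ with $W=\lceil60n^3R\rceil$, and the instance is $(0,W)$-thin.

(b) The magnitudes in a window are covered by $\lceil\log_2(60n^3)\rceil$ ranges of the form $(s,2s]$.
So the instance is $(O(d\log n),1)$-thin.

(c) Put $r=\lceil\sqrt m/\log_2n\rceil$.
The windows at $s(60n^3)^t$ for $0\le t<r$ share no constraints, so one of them has at most $m/r$.
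Apply Theorem~\ref{thm:main} with $\kappa=\lfloor m/r\rfloor$ and $W=(60n^3)^r$.

The last statement uses the term $2^\Delta$ in Theorem~\ref{thm:main}.
\end{proof}

Part (a) includes lexicographic objectives $f=\sum_tA^tf_t$ with any number of levels, where each $f_t$ has integer binary weights of magnitude at most $R'$ and $A\ge240n^3R'$.
Indeed, a weight whose leading term is at level $t$ has magnitude in $[A^t/2,\,2R'A^t]$.

\section{Conclusion and Future Work}

Kaznatcheev and Vazquez Alferez obtained efficiency from an order in which the variables can be settled.
We have shown that, over a wide range of weights, pairwise interactions and the absence of valleys are already enough for a quasi-polynomial algorithm.
Neither property suffices alone once ties are allowed: \textsf{MaxCut} is pairwise, and \textsf{Needle} has no valleys.
Our algorithm does not follow an ascent.
It explores a whole plateau at a time and then jumps, so our results do not settle how simple pivot rules behave on directed \VCSP s.

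The main open question is whether thinness is needed.
For every $k\ge1$, Theorem~\ref{thm:main} gives time $n^{O(k+\log n)}\poly(L)$ unless there is an interval $[s,2^ks]$ in which every window contains more than $k$ disjoint constraints.
The proof needs the light constraints, added up along a path, to be small compared with a single heavy one.
Treating an intermediate constraint as light increases this error, which can make further constraints intermediate.
We do not know whether this is only an obstacle to our analysis or a real source of hardness.

Two further questions remain even for small weights.
Can the exit from a plateau be found in polynomial time?
And does a similar theorem hold for constraints of any fixed arity, where plateaus need not be described by 2-CNF formulas?

\end{document}
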